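\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ep}{\epsilon}
\newcommand{\Ind}{\mathbf 1}

\title{Stopping a Brownian bridge without a prior:\\ the exact price of an unknown pinning point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian bridge is to be stopped so as to make its expected value large, and nothing is known about its pinning point. The minimax regret, relative to an observer who is told the pinning point, is shown to be $2\varphi(\beta)\approx0.5607$, where $\varphi$ is the standard normal density and $\beta$ is Shepp's constant. It is attained by an explicit randomised rule whose regret is the same for all pinning points. This one rule is therefore within $2\varphi(\beta)$ of optimal under every prior, and the standard normal law is the only least favourable prior. The same constant gives the asymptotic minimax regret for sampling without replacement from an unknown bounded population. Against a prophet, the minimax regret is found exactly, both for the bridge and for every population size.
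\end{abstract}

\section{Introduction}

The partial sums of a large finite population, taken in random order, are close to a Brownian bridge that pins at the population total (see \cite{R}). In finance, the same process describes a price that is drawn towards some level on a given date; for pinning of stock prices, see \cite{AL}. In both settings one would like to stop the process where its expected value is largest. For a known pinning point this problem was solved by Shepp \cite{S} (see also \cite{EW}): one stops at a square-root boundary governed by a constant $\beta\approx0.84$.

An unknown pinning point has so far been handled by giving it a prior distribution. The normal case goes back to \cite{Bo} and \cite{F}; see also \cite{SY}. Ekstr\"om and Vaicenavicius \cite{EV} formulate the problem for a general prior, bound the value function under restrictions on the support, and give a condition for a single stopping boundary. They prove that a two-point prior already has a disconnected stopping region, and they find numerically that two very similar priors can have quite different optimal strategies. Numerical studies and an extension to Gauss--Markov bridges appear in \cite{LLL} and \cite{AD}. The strategies in all these works are tailored to the prior, and a strategy that is optimal for one prior can be arbitrarily bad for another. Two basic questions remain. How much does it cost not to know the pinning point? And how should one stop when no prior can be trusted?

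In this article we answer both questions exactly. The \emph{regret} of a rule at a pinning point $x$ is the amount by which its expected gain falls short of Shepp's value for that $x$. We show that the smallest possible worst-case regret is
\[
c:=2\varphi(\beta)=\sqrt{2/\pi}\,e^{-\beta^2/2}\approx0.5607,
\]
and we construct a rule whose regret equals $c$ at \emph{every} $x\in\R$ (Theorem~\ref{T:main}). It follows that the Bayesian value is at most $c$ below the full-information value, whatever the prior, with equality only for the standard normal prior (Theorem~\ref{T:Bayes}).

The result also solves, to leading order, the sampling problem that motivates \cite{S} and \cite{EV}. Suppose that $n$ unknown numbers in $[-1,1]$ are drawn without replacement, and that the gain is the sum drawn before stopping. We show that a single rule loses at most $(c\sigma+o(1))\sqrt n$ against an observer who knows the population, where $\sigma$ is the unknown standard deviation. The error term is uniform over all populations, and $c$ cannot be lowered (Theorem~\ref{T:sample}). Earlier results on this problem assume a known composition \cite{S}, a prior on it \cite{Bo}, or a known total \cite{DS}.

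The lower bound is simple: under the standard normal prior the bridge is a Brownian motion, so all rules gain zero on average. This device is familiar from Cover's work on binary prediction \cite{C}, where a matching strategy is found by backward induction. Stopping is irreversible, however, and a matching rule need not exist (see Remark~\ref{R:fail}). The main work is to construct one. We describe a randomised rule by its survival density, a subsolution of the heat equation, as is done for Skorokhod embeddings in \cite{GKP}. We then obtain the required subsolution by pasting together explicit functions along a curve.

Finally, we replace the informed observer by a prophet who sees the whole path. The minimax regret is then $\sqrt{2/\pi}$ for the bridge, and it is the expected maximum of an $n$-step simple random walk for populations of size $n$ (Theorem~\ref{T:prophet}). Prophet inequalities of ratio type for sums of independent variables can be found in \cite{K} and \cite{KLN}. Ours is additive, holds for exchangeable variables, and uses no information about their law.

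\section{Model description and preliminary considerations}

For $x\in\R$, let $\P_x$ be the law of a standard Brownian bridge $Z=\{Z_t\}_{t\in[0,1]}$ from $0$ to $x$. Under $\P_x$,
\begin{equation}\label{E:SDE}
\mathrm dZ_t=\frac{x-Z_t}{1-t}\ud t+\mathrm dW_t,\qquad Z_0=0,
\end{equation}
where $W$ is a Brownian motion. A horizon $T$ and a variance rate $\sigma^2$ would only multiply all gains and regrets by $\sigma\sqrt T$. We write $\Phi$ for the standard normal distribution function, $\bar\Phi=1-\Phi$, and $p_t(z)=\varphi(z/\sqrt t)/\sqrt t$.

Let $\{\F_t\}$ be the filtration generated by $Z$ and an independent auxiliary random variable whose law does not depend on $x$. A \emph{rule} is an $\{\F_t\}$-stopping time $\tau\le1$. Under $\P:=\int\P_x\,\varphi(x)\ud x$ the process $Z$ is a Brownian motion, and
\begin{equation}\label{E:LR}
\frac{\mathrm d\P_x}{\mathrm d\P}\Big|_{\F_t}=\frac{p_{1-t}(x-Z_t)}{\varphi(x)},\qquad t<1.
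\end{equation}
In particular, all these measures have the same null sets in $\F_t$ for $t<1$.

\subsection{Review of the case of a known pinning point}

Define
\[
\rho(y):=\frac{\Phi(y)}{\varphi(y)}=\int_0^\infty e^{yw-w^2/2}\ud w,
\qquad\text{so that}\qquad \rho'=1+y\rho,\quad \rho''=\rho+y\rho'.
\]
By the integral formula, $\rho$ and all its derivatives are positive and vanish at $-\infty$. Moreover, $\rho''/\rho'$ is increasing, since $\rho'$ is log-convex.

Shepp's constant $\beta=0.8399\ldots$ is the positive root of $(1-\beta^2)\rho(\beta)=\beta$. Thus
\begin{equation}\label{E:beta}
\rho(\beta)=\beta\rho'(\beta),\qquad \rho'(\beta)=\frac1{1-\beta^2}.
\end{equation}
It is proved in \cite{S} (see also \cite[Section 2]{EW}) that
\begin{equation}\label{E:v}
v(x):=\sup_\tau\E_x[Z_\tau]=\big(x+(1-\beta^2)\rho(-x)\big)\Ind_{\{x>-\beta\}},
\end{equation}
and that the supremum is attained by $\inf\{t\ge0:Z_t\ge x+\beta\sqrt{1-t}\}$.

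\subsection{The regret of a rule}

The regret of $\tau$ at $x$ is $R_\tau(x):=v(x)-\E_x[Z_\tau]$, and our problem is to find
\[
\inf_\tau\,\sup_{x\in\R}R_\tau(x).
\]
We first note that the gain of a rule is determined by its mean duration, through an identity of Stein type.

\begin{proposition}[Gain and mean duration]\label{T:Stein}
For any rule $\tau$, the function $x\mapsto\E_x[\tau]$ is continuously differentiable, and
\[
\varphi(x)\,\E_x[Z_\tau]=-\frac{\mathrm d}{\mathrm dx}\big(\varphi(x)\,\E_x[\tau]\big).
\]
\end{proposition}

\begin{proof}
By \eqref{E:LR}, $\varphi(x)\E_x[\tau]=\int_0^1\E[\Ind_{\{\tau>t\}}p_{1-t}(x-Z_t)]\ud t$. The $x$-derivative of the integrand is
\[
-\varphi(x)\,\E_x\Big[\Ind_{\{\tau>t\}}\frac{x-Z_t}{1-t}\Big].
\]
It is continuous in $x$ and bounded in modulus by $\varphi(x)(|x|+(1-t)^{-1/2})$. We may therefore differentiate under the integral sign, and \eqref{E:SDE} gives the claim.
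\end{proof}

\begin{proposition}[Lower bound for the regret]\label{T:lower}
Every rule $\tau$ satisfies $\int R_\tau\varphi\ud x=c$. Consequently $\sup_xR_\tau(x)\ge c$, with equality if and only if $R_\tau\equiv c$.
\end{proposition}

\begin{proof}
Optional sampling gives $\int\E_x[Z_\tau]\varphi(x)\ud x=\E[Z_\tau]=0$. Since $\Phi$ is the derivative of $\varphi\rho'=\varphi+y\Phi$, it follows from \eqref{E:v} and \eqref{E:beta} that
\[
\int_\R v\varphi\ud x=\int_{-\beta}^\infty\big(x\varphi(x)+(1-\beta^2)\Phi(-x)\big)\ud x
=\varphi(\beta)+(1-\beta^2)\varphi(\beta)\rho'(\beta)=c.
\]
The last assertion holds because $R_\tau$ is continuous, by Proposition~\ref{T:Stein}.
\end{proof}

\begin{remark}\label{R:fail}
Averaging against $\varphi$ does not always give a sharp bound. If $v(x)$ is replaced by the benchmark $x^+$, the bound becomes $\varphi(0)\approx0.399$. A rule attaining it would have $\E_0[Z_\tau]=-\varphi(0)$. This is impossible, since $\E_0[Z_\tau]\ge-v(0)\approx-0.369$ by symmetry.
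\end{remark}

\section{An explicit rule with constant regret}

By Proposition~\ref{T:Stein}, it suffices to find a rule with the right mean duration. Let
\[
\cL:=\partial_t+\frac zt\,\partial_z-\frac12\partial_z^2,
\qquad\text{so that}\qquad p_t\,\cL f=\big(\partial_t-\tfrac12\partial_z^2\big)(p_tf).
\]
We construct a function $u(t,z)$ that plays the role of $\E[\tau\wedge t\,|\,Z_t=z]$. Then $q=\cL u$ plays the role of $\P(\tau>t\,|\,Z_t=z)$, and $-\cL q/q$ is the rate of stopping. The point is to achieve $0<q<1$ and $\cL q\le0$, while $u(1,\cdot)$ is prescribed.

\subsection{Auxiliary functions}

On $[\beta,\infty)$, with the variable denoted by $\eta$, define
\begin{gather*}
r:=\frac{\rho}{\rho'},\qquad \gamma:=\eta-r,\qquad \omega:=\frac{\rho''}{(\rho')^2},\qquad M:=\varphi\rho'+\bar\Phi\rho,\\
J:=2\varphi-\gamma\bar\Phi,\qquad K:=2\varphi+\gamma\Phi,\qquad \Theta:=2+\frac\gamma J-\frac\rho M.
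\end{gather*}

\begin{lemma}\label{T:aux}
The following statements hold on $[\beta,\infty)$.
\begin{enumerate}[(i)]
\item We have $\gamma\ge0=\gamma(\beta)$, $J'=-\omega M$ and $K'=\omega(\rho-M)$. In particular, $J$ decreases strictly from $c$ to $0$.
\item We have $\omega M>J$.
\item We have $(JM)'<0$, $\Theta'>0$ and $\Theta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{E:beta}, $\gamma(\beta)=0$, and $\gamma'=\omega\rho>0$. Since $\eta+r=\rho''/\rho'=\omega\rho'$,
\[
J'=-2\eta\varphi+\gamma\varphi-\omega\rho\bar\Phi=-\omega(\varphi\rho'+\bar\Phi\rho)=-\omega M.
\]
The formula for $K'$ follows from $K=J+\gamma$. Also, $J(\infty)=0$ because $0\le\gamma\le\eta$.

(ii) Write $\bar\rho:=\bar\Phi/\varphi=\rho(-\eta)$. Then
\[
\frac{\omega M-J}{\varphi}=(\eta+r)(1+r\bar\rho)-2+(\eta-r)\bar\rho
=\eta+r-2+\eta\bar\rho+r\bar\rho\,(\eta+r-1).
\]
The function $\eta+r=\rho''/\rho'$ is increasing, so it is at least $2\beta>1$. Moreover, $\rho''(-\eta)>0$ means that $\bar\rho>\eta/(1+\eta^2)$. As $\beta>5/6$, the right-hand side therefore exceeds
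\[
2\beta-2+\frac{\beta^2}{1+\beta^2}>-\frac13+\frac{25}{61}>0.
\]

(iii) We have $M'=\bar\Phi\rho'$. Since $\bar\rho\le\rho(-0.8)<1$, it follows that $M'<\varphi\rho'<M$. By (ii),
\[
(JM)'=JM'-\omega M^2<J(M'-M)<0.
\]
Next, $\rho J+\gamma M=\varphi(2\rho+\gamma\rho')=\varphi\rho''$. Hence
\[
\Theta'=\frac{\omega(\rho J+\gamma M)}{J^2}-\frac{\rho'(M-\bar\Phi\rho)}{M^2}
=\varphi(\rho')^2\Big(\frac{\omega^2}{J^2}-\frac1{M^2}\Big),
\]
which is positive by (ii). Finally, at $\eta=\beta$,
\[
\frac M\rho=\frac{\varphi(\beta)}\beta+\bar\Phi(\beta)>\frac{\varphi(0.85)}{0.85}+\bar\Phi(0.85)>0.32+0.19>\frac12,
\]
so $\Theta(\beta)>0$.
\end{proof}

\subsection{The survival probability}

For $t\in(0,1]$, define $\eta(t)\ge\beta$ by
\[
J(\eta(t))=c\sqrt t.
\]
By Lemma~\ref{T:aux}, $\eta$ is smooth, $\eta(1)=\beta$, $\eta(0+)=\infty$ and $\eta'=-c^2/(2\omega JM)<0$. Here and below, the auxiliary functions are evaluated at $\eta(t)$ unless another argument is shown. Set
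\[
b(t):=-\sqrt t\,\eta(t),\qquad \Delta(t):=\frac1{\rho'(\eta(t))},\qquad \Lambda(t):=\sqrt t\,K=\frac{JK}c.
\]
The chain rule and Lemma~\ref{T:aux} yield
\begin{equation}\label{E:concave}
\Delta'=\frac{c^2}{2JM},\qquad \Lambda'=\frac{c\,\Theta}2>0,\qquad \Delta''<0,\qquad \Lambda''<0.
\end{equation}

The positive functions
\[
H_0:=\sqrt t\,\rho(z/\sqrt t),\qquad H_1:=\sqrt t\,\rho(-z/\sqrt t),\qquad H_2:=t\,\rho'(-z/\sqrt t)
\]
satisfy $\cL H_i=0$. Indeed, the products $p_tH_i$ are $\P(Z_t<z)$, $\P(Z_t>z)$ and $\E[(Z_t-z)^+]$, which solve the heat equation. Define
\begin{equation}\label{E:u}
u(t,z):=\begin{cases}u_+(t,z):=t-ctH_1+\Delta(t)H_2,& z\ge b(t),\\ u_-(t,z):=\Lambda(t)H_0,& z<b(t).\end{cases}
\end{equation}
Applying $\cL$ to each branch gives
\begin{equation}\label{E:q}
q(t,z):=\begin{cases}1-cH_1+\Delta'(t)H_2,& z\ge b(t),\\ \Lambda'(t)H_0,& z<b(t).\end{cases}
\end{equation}

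\begin{proposition}[Properties of $u$ and $q$]\label{T:uq}\leavevmode
\begin{enumerate}[(i)]
\item The function $u$ is $C^{1,2}$ on $(0,1]\times\R$, with $\cL u=q$ and $|u|\le2t$.
\item The function $q$ is continuous, $\cL q<0$ off the curve $b$, and
\[
\partial_zq(t,b(t)+)-\partial_zq(t,b(t)-)=\frac{\eta+r}{2\sqrt t}>0.
\]
\item We have $0<q<1$, and $q(t,\sqrt t\,w)\to1$ as $t\searrow0$ for each $w\in\R$.
\item We have $-\frac{\mathrm d}{\mathrm dx}\big(\varphi(x)u(1,x)\big)=\varphi(x)(v(x)-c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t$ and put $y=-z/\sqrt t$, so that $z\ge b(t)$ corresponds to $y\le\eta$. Then
\begin{equation}\label{E:scaled}
u_+/t=1-J\rho(y)+\Delta\rho'(y),\qquad u_-/t=K\rho(-y).
\end{equation}
Consider
\[
d(y):=\varphi(y)(u_+-u_-)/t=\varphi(y)-J\Phi(y)+\Delta\varphi(y)\rho'(y)-K\bar\Phi(y).
\]
The definitions of $J$, $K$ and $\Delta$ give $d(\eta)=0$ and
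\begin{equation}\label{E:d}
d'(y)=\varphi(y)\big(\gamma-y+\Delta\rho(y)\big)=\Delta\varphi(y)\big(\rho(y)-\rho(\eta)-(y-\eta)\rho'(\eta)\big).
\end{equation}
Thus $d$ has a triple zero at $\eta$, with $d'''(\eta)=\varphi(\eta)(\eta+r)$. In other words,
\begin{equation}\label{E:cubic}
u_+-u_-=(z-b(t))^3f(t,z),\qquad f\text{ smooth},\qquad f(t,b(t))=-\frac{\eta+r}{6\sqrt t}.
\end{equation}

(i) The regularity follows from \eqref{E:cubic}. For $y\le\eta$ we have $0<J\rho(y)\le2\varphi(\eta)\rho(\eta)<2$ and $0<\Delta\rho'(y)\le1$, so $|u|\le2t$ by \eqref{E:scaled}. For $z<b(t)$ we have $0<u(t,z)<u(t,b(t))$.

(ii) By \eqref{E:cubic}, $\cL(u_+-u_-)=-3(z-b(t))f+O((z-b(t))^2)$. This gives the continuity of $q$ and the jump of $\partial_zq$. Off the curve, $\cL q$ equals $\Delta''H_2$ or $\Lambda''H_0$, and both are negative by \eqref{E:concave}.

(iii) For $z\le b(t)$ the function $q=\Lambda'H_0$ is positive and increasing in $z$. For $z\ge b(t)$, \eqref{E:concave} gives
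\begin{equation}\label{E:qy}
q=1-J\rho(y)+\frac{J}{2M}\rho'(y).
\end{equation}
Since $M>\varphi+\eta\Phi>\eta$ and $r\le\eta$, we have $\rho''(y)/\rho'(y)\le\eta+r<2M$ for $y\le\eta$. Hence \eqref{E:qy} is strictly decreasing in $y$, and it tends to $1$ as $y\to-\infty$. This proves $0<q<1$. As $t\searrow0$ we have $\eta\to\infty$, $J\to0$ and $M\to\infty$, so \eqref{E:qy} also gives the limit.

(iv) At $t=1$ we have $\eta=\beta$, $\gamma=0$, $K=c$ and $\Delta=1-\beta^2$. Therefore
\[
\varphi(x)u(1,x)=c\,\Phi(x)+d(-x)\Ind_{\{x>-\beta\}},
\]
and the claim follows from the first equality in \eqref{E:d} and from \eqref{E:v}.
\end{proof}

\subsection{The minimax rule}

Let $L$ be the local time of $Z$ on the curve $b$, so that $\mathrm dL_s$ is the limit of $\frac1{2\ep}\Ind_{\{|Z_s-b(s)|<\ep\}}\ud s$ as $\ep\searrow0$. Define the positive rates
\[
\lambda(t,z):=\begin{cases}-\Delta''(t)H_2(t,z)/q(t,z),&z\ge b(t),\\ -\Lambda''(t)/\Lambda'(t),&z<b(t),\end{cases}
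\qquad\quad \ell(t):=\frac{\eta+r}{4\sqrt t\,q(t,b(t))}.
\]
With $\mathbf e$ a standard exponential variable independent of $Z$, put
\begin{equation}\label{E:rule}
A_t:=\int_0^t\lambda(s,Z_s)\ud s+\int_0^t\ell(s)\ud L_s,\qquad
\tau^*:=\inf\{t\in(0,1):A_t\ge\mathbf e\}\wedge1.
\end{equation}

\begin{theorem}[The minimax regret]\label{T:main}
The rule $\tau^*$ satisfies
\[
\E_x[Z_{\tau^*}]=v(x)-2\varphi(\beta)\qquad\text{for every }x\in\R.
\]
Consequently, $\inf_\tau\sup_xR_\tau(x)=2\varphi(\beta)$, and the infimum is attained by $\tau^*$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{E:surv}
\P(\tau^*>t\,|\,Z_t)=\E[e^{-A_t}\,|\,Z_t]=q(t,Z_t),\qquad 0<t<1.
\end{equation}
Fix $0<\ep<t$ and let $Y_s:=Z_{t-s}$ for $0\le s\le t-\ep$. Given $Y_0$, this is a Brownian bridge heading for $0$ at time $t$, so it has drift $-Y_s/(t-s)$. Being a limit of occupation times, its local time on the reversed curve is $L_t-L_{t-s}$.

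The function $q$ is continuous, and smooth up to the boundary on each side of the smooth curve $b$. For such a function, It\^o's formula holds with one extra term: half the jump of the space derivative, integrated against the local time on the curve \cite[Theorem 2.1]{P}. By Proposition~\ref{T:uq}(ii), the finite variation part of $q(t-s,Y_s)$ therefore has differential
\[
-\cL q\ud s+\tfrac12[\partial_zq]\ud(L_t-L_{t-s})=q\ud(A_t-A_{t-s}),
\]
where $[\partial_zq]$ denotes the jump and the increments of $A$ over subintervals of $[\ep,t]$ are finite. Thus $q(t-s,Y_s)e^{-(A_t-A_{t-s})}$ is a bounded local martingale in $s$, and
\[
q(t,Z_t)=\E\big[q(\ep,Z_\ep)\,e^{-(A_t-A_\ep)}\,\big|\,Z_t\big].
\]
By Proposition~\ref{T:uq}(iii), $q(\ep,Z_\ep)\to1$ in probability as $\ep\searrow0$, and \eqref{E:surv} follows by bounded convergence. Letting $t\searrow0$ in \eqref{E:surv} shows also that $A$ is finite on $[0,1)$ and that $\tau^*>0$ a.s.

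By \eqref{E:LR} and \eqref{E:surv}, $\P_x(\tau^*>t)=\E_x[q(t,Z_t)]$ for every $x$. Now apply It\^o's formula to $u(1-s,Z_{1-s})$ under $\P_x$. Since $u$ and $q=\cL u$ are bounded,
\[
u(1,x)=\E_x[u(\ep,Z_\ep)]+\int_\ep^1\E_x[q(t,Z_t)]\ud t.
\]
As $|u(\ep,\cdot)|\le2\ep$, letting $\ep\searrow0$ gives $\E_x[\tau^*]=u(1,x)$. Propositions~\ref{T:Stein} and \ref{T:uq}(iv) then yield $\E_x[Z_{\tau^*}]=v(x)-c$. The minimax statement follows from Proposition~\ref{T:lower}.
\end{proof}

\begin{remark}
Randomisation can be avoided at an arbitrarily small cost. Let $T$ be the minimum of $\ep\in(0,1)$ and the exit time of $Z$ from $(-\ep,\ep)$. Given $(T,Z_T)$, the path on $[0,T]$ has an atomless law, which does not depend on $x$ by \eqref{E:LR}. One can thus extract from this path an exponential variable independent of $(T,Z_T)$ and of the future, and use it to run the rescaled rule $\tau^*$ from $(T,Z_T)$. Waiting until $T$ costs the informed observer at most $2\ep$, so the regret is at most $c+2\ep$.
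\end{remark}

\section{Sharp bounds for the Bayesian value under every prior}

In this section we return to the setting of \cite{EV}. For a prior $\mu$ with a finite first moment, let $\P_\mu:=\int\P_x\,\mu(\mathrm dx)$ and $V(\mu):=\sup_\tau\E_\mu[Z_\tau]$. Randomisation does not increase this supremum, as one sees by conditioning on the auxiliary variable.

\begin{theorem}[The value of knowing the pinning point]\label{T:Bayes}
For every such $\mu$,
\[
\int v\ud\mu-2\varphi(\beta)=\E_\mu[Z_{\tau^*}]\le V(\mu)\le\int v\ud\mu.
\]
The first inequality is an equality if and only if $\mu=\mathcal N(0,1)$.
\end{theorem}

\begin{proof}
The display follows from Theorem~\ref{T:main} and \eqref{E:v}. For $\mu=\mathcal N(0,1)$ all rules gain zero, so equality holds.

Conversely, suppose that $\tau^*$ is optimal under $\mu$. By \eqref{E:LR} and Bayes' formula, $\E_\mu[Z_1\,|\,\F_t]=h(t,Z_t)$ for a function $h$ that is continuous on $(0,1)\times\R$. Moreover, $Z$ has drift $(h(t,Z_t)-Z_t)/(1-t)$ in its own filtration; see \cite[Section 2]{EV}.

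Let $O:=\{(t,z)\in(0,1)\times\R:h(t,z)>z\}$. If this open set is non-empty, then
\[
\P_\mu\big((\tau^*,Z_{\tau^*})\in O\big)\ge\int_0^1\E_\mu\big[(\Ind_O\lambda q)(t,Z_t)\big]\ud t>0.
\]
On this event, continuing to time $1$ is strictly better than stopping, which contradicts optimality. Hence $h(t,z)\le z$ everywhere. On the other hand,
\[
0\le V(\mu)=\E_\mu[Z_{\tau^*}]=\int_0^1\E_\mu\Big[q(t,Z_t)\frac{h(t,Z_t)-Z_t}{1-t}\Big]\ud t.
\]
Since $q>0$, this forces $h(t,z)\equiv z$. Thus $Z$ is a Brownian motion under $\P_\mu$, and $\mu=\mathcal N(0,1)$.
\end{proof}

\begin{remark}
Let $v^\mu(t,z)$ be the Markovian value function of \cite{EV}, and let $\mu_{t,z}$ be the posterior given $Z_t=z$. By scaling, Theorem~\ref{T:Bayes} gives
\[
0\le z+\sqrt{1-t}\int v\Big(\frac{x-z}{\sqrt{1-t}}\Big)\mu_{t,z}(\mathrm dx)-v^\mu(t,z)\le c\sqrt{1-t}
\]
on $(0,1)\times\R$, with no condition on the support or the posterior variance. Since $x^+\le v(x)\le x^++v(0)$ and $v(0)<c$, it follows that
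\[
\Big|v^\mu(t,z)-\int\max(x,z)\,\mu_{t,z}(\mathrm dx)\Big|\le c\sqrt{1-t}.
\]
This extends to all priors the terminal limit found for two-point priors in \cite[Section 4]{EV}.
\end{remark}

\section{The same constant in a discrete problem: sampling from an unknown population}

Let $a=(a_1,\dots,a_n)\in[-1,1]^n$ have mean $\bar a$ and variance $\sigma(a)^2:=n^{-1}\sum_i(a_i-\bar a)^2$. Under $\P_a$, the entries are observed in a uniformly random order $\xi_1,\dots,\xi_n$, and $S_k:=\xi_1+\dots+\xi_k$. A rule is now a randomised stopping time with values in $\{0,\dots,n\}$. An observer who knows $a$ can obtain $V(a):=\sup_\tau\E_a[S_\tau]$.

Put
\[
x(a):=\sqrt n\,\bar a,\qquad D_k:=\frac{S_k-k\bar a}{\sqrt n},\qquad \zeta:=\max_k|D_k|.
\]
Let $B$ be a standard Brownian bridge from $0$ to $0$, and recall that $\E[\max|B|]<1$. We use three standard facts.

First, $D_k/(1-k/n)$ is a martingale, and for $k\le n/2$ its increments lie conditionally in intervals of length $4/\sqrt n$. Hoeffding's lemma and the maximal inequality for non-negative supermartingales give, for either sign and all $\alpha,\alpha'>0$,
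\begin{equation}\label{E:tail}
\P_a\big(\pm D_k\ge\alpha+\alpha'k/n\text{ for some }k\le n/2\big)\le e^{-\alpha\alpha'/2}.
\end{equation}
Reversing the order of the draws, we obtain $\P_a(\zeta\ge y)\le4e^{-y^2/4}$. This supplies all the uniform integrability needed below.

Second, if $a^n\in[-1,1]^n$ and $\sigma(a^n)\to\sigma$, then $\{D_{\lfloor nt\rfloor}\}$ converges in law to $\sigma B$. For $\sigma>0$ this is the invariance principle of \cite{R}, see \cite[Theorem 24.1]{Bi}; for $\sigma=0$ it follows from Doob's inequality and reversal.

Third, in the same situation, the standard deviation of any fixed positive fraction of the draws tends to $\sigma$ in probability, by Chebyshev's inequality.

\subsection{Populations with a total of order $\sqrt n$}

\begin{proposition}\label{T:local}
Let $\ep\in(0,1)$ and $x_0>0$. For all large $n$ there is a rule $\tau$ such that
\[
V(a)-\E_a[S_\tau]\le(c\,\sigma(a)+6\ep)\sqrt n\qquad\text{whenever }a\in[-1,1]^n,\ |x(a)|\le x_0.
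\]
\end{proposition}

\begin{proof}
By compactness, it suffices to construct rules whose regret is at most $(c\sigma+5\ep+o(1))\sqrt n$ along every sequence $a^n$ with $x(a^n)\to x\in[-x_0,x_0]$ and $\sigma(a^n)\to\sigma$. Let $v(x;\sigma):=\sup_\tau\E[x\tau+\sigma B_\tau]$. This function is $1$-Lipschitz in $\sigma$, and it equals $\sigma v(x/\sigma)$ for $\sigma>0$. Given $N\ge2$, write $k_j:=\lfloor jn/N\rfloor$.

\emph{Step 1: the informed observer.} We claim that $\limsup V(a^n)/\sqrt n\le v(x;\sigma)$. Postponing a rule to the next $k_j$ changes $S_\tau/\sqrt n$ by at most $|x(a^n)|(1/N+1/n)$ plus the largest oscillation of $D$ over a block. In expectation this tends to zero as $n\to\infty$ and then $N\to\infty$. So we may fix $N$ and allow stopping only at the times $k_j$.

Let $V_j(a')$ be the optimal further gain at time $k_j$ when the remaining population is $a'$. Let $w_j(y)$ be the corresponding value for a bridge from $0$ to $y$, with length $1-j/N$ and variance rate $\sigma^2$, stopped at multiples of $1/N$. We show that $V_j(a')/\sqrt n\to w_j(y)$ whenever the total of $a'$ divided by $\sqrt n$ tends to $y$ and $\sigma(a')\to\sigma$.

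For $j=N-1$ the limit is $y^+$, as required. Suppose that the statement holds for $j+1$. The sum of the next block, divided by $\sqrt n$, converges in law to the next increment $I$ of the bridge, and the standard deviation of what then remains tends to $\sigma$ in probability. The extended continuous mapping theorem and uniform integrability give
\[
V_j(a')/\sqrt n\to\big(\E[I+w_{j+1}(y-I)]\big)^+=w_j(y).
\]
Since $w_0(x)\le v(x;\sigma)$, the claim follows.

\emph{Step 2: a discretised minimax rule.} Round $\tau^*$ up to a multiple of $1/N$. For large $N$, the resulting rule has regret at most $c+\ep/2$ at all pinning points $x'$ with $|x'|\le x_0/\ep$. Given the values of $Z$ on the grid, the path consists of independent bridges. Hence the conditional probability that the rule continues beyond $j/N$ is a function $\kappa_j(Z_{1/N},\dots,Z_{j/N})$ that does not depend on $x'$. Here $1=\kappa_0\ge\kappa_1\ge\dots\ge\kappa_N=0$, and the gain is
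\begin{equation}\label{E:grid}
\sum_{j=0}^{N-1}\E_{x'}\big[\kappa_j\,(Z_{(j+1)/N}-Z_{j/N})\big].
\end{equation}
Approximate $\kappa_1,\dots,\kappa_{N-1}$ almost everywhere by continuous $[0,1]$-valued functions, and take running minima in $j$. For $|x'|\le x_0/\ep$, the densities of $(Z_{1/N},\dots,Z_{(N-1)/N})$ have a common Gaussian majorant. We may thus assume that the $\kappa_j$ are continuous and that \eqref{E:grid} is at least $v(x')-c-\ep$ for all such $x'$.

\emph{Step 3: the rule for the population.} Take $B$ and a uniform variable $U$ on $(0,1)$, independent of each other and of the draws. Let $\hat\sigma^2$ be $\ep^2$ plus the variance of the first $k_1$ draws, and put
\[
Y_j:=\big(S_{k_j}/\sqrt n+\ep B_{j/N}\big)/\hat\sigma.
\]
Stop at $k_j$ for the first $j\ge1$ with $\kappa_j(Y_1,\dots,Y_j)\le U$.

Along $a^n$ we have $\hat\sigma\to\sigma_\ep:=\sqrt{\sigma^2+\ep^2}$ in probability, and $(Y_j)$ converges in law to $(Z_{j/N})$ under $\P_{x/\sigma_\ep}$. The added term $\ep B$ changes the expected gain by at most $\ep$. By \eqref{E:grid} and the continuity of the $\kappa_j$,
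\[
\liminf\E_{a^n}[S_\tau]/\sqrt n\ge v(x;\sigma_\ep)-\sigma_\ep(c+\ep)-\ep\ge v(x;\sigma)-c\sigma-5\ep,
\]
where we used $\sigma_\ep\le\min(\sigma+\ep,2)$. Together with Step 1, this completes the proof.
\end{proof}

\subsection{Arbitrary populations}

\begin{theorem}[Minimax regret in sampling without replacement]\label{T:sample}\leavevmode
\begin{enumerate}[(i)]
\item There are rules $\tau_n$, depending only on $n$, and numbers $\ep_n\to0$ such that
\[
V(a)-\E_a[S_{\tau_n}]\le\big(2\varphi(\beta)\,\sigma(a)+\ep_n\big)\sqrt n\qquad\text{for all }a\in[-1,1]^n.
\]
\item For each $\sigma\in(0,1]$,
\[
\inf_\tau\max_{a\in\{-\sigma,\sigma\}^n}\big(V(a)-\E_a[S_\tau]\big)\ge\big(2\varphi(\beta)\,\sigma-o(1)\big)\sqrt n.
\]
\end{enumerate}
In particular, the minimax regret is $(2\varphi(\beta)+o(1))\sqrt n$, both over $[-1,1]^n$ and over all urns of $n$ balls with values $\pm1$.
\end{theorem}

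\begin{proof}
(i) Fix $\ep\in(0,1)$. It suffices to find, for all large $n$, a rule with regret at most $(c\sigma(a)+12\ep)\sqrt n$ for all $a$. Write $x=x(a)$ and $\bar S=\max_{0\le k\le n}S_k$, and let $C$ denote absolute constants.

Any rule satisfies $0\le\bar S-S_\tau\le(|x|+2\zeta)\sqrt n$. Hence, for any event $E$,
\begin{equation}\label{E:CS}
\E_a[(\bar S-S_\tau)\Ind_E]\le C(1+|x|)\,\P_a(E)^{1/2}\sqrt n.
\end{equation}
If $x<0$, then \eqref{E:tail} gives
\[
\E_a[\bar S]/\sqrt n\le2/|x|+\E_a[(\zeta-|x|/2)^+]\le C/|x|.
\]
If $x>0$, reversal gives the same bound for $\E_a[\bar S-S_n]/\sqrt n$. Choose $x_1$ so that these bounds are at most $\ep$ for $|x|\ge x_1$.

Let $0<\delta<\min(1/2,\ep/(2x_1))$ and $n_0=\lfloor\delta n\rfloor$. Watch the first $n_0$ draws until $|S_k|\ge\ep\sqrt n$. If this first happens with $S_k<0$ (event $E_-$), stop at once. If it first happens with $S_k>0$ (event $E_+$), continue to the end. If it does not happen (event $E_0$), apply the rule of Proposition~\ref{T:local} to the remaining $n-n_0$ draws, with $x_0$ specified below. Let $\theta$ be optimal for $V(a)$. We bound the contribution of each event to $\E_a[S_\theta-S_\tau]/\sqrt n$.

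If $x\le-x_1$, the contribution of $E_-$ is at most $2\ep+n^{-1/2}$. Suppose that $x>-x_1$. On $E_-$, some $k\le\delta n$ satisfies
\[
-D_k\ge\ep+\frac{xk}n\ge\frac\ep2+\Big(x+\frac\ep{2\delta}\Big)\frac kn.
\]
By \eqref{E:tail} and \eqref{E:CS}, the contribution is at most $C(1+|x|)\exp(-\ep x/8-\ep^2/(16\delta))$. We fix $\delta$ so small that this is at most $\ep$ for all $x>-x_1$.

The contribution of $E_+$ is at most $\ep$. For $x\ge x_1$ this holds by the choice of $x_1$, and for $x<x_1$ by the preceding estimate with the signs reversed.

On $E_0$ we have $\zeta\ge\delta|x|/2-\ep$, provided that $n\ge2/\delta$. By \eqref{E:CS} and the tail bound for $\zeta$, there is an $x_2$, independent of $n$, such that $E_0$ contributes at most $\ep$ when $|x|\ge x_2$. If $|x|<x_2$, then on $E_0$ the remaining population $a'$ satisfies
\[
|x(a')|\le x_0:=2(x_2+1),\qquad (n-n_0)\,\sigma(a')^2\le n\,\sigma(a)^2.
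\]
Also, $S_\theta\le S_{\theta\vee n_0}+2\ep\sqrt n$ on $E_0$, and the conditional mean of $S_{\theta\vee n_0}-S_{n_0}$ given the first $n_0$ draws is at most $V(a')$. By Proposition~\ref{T:local}, $E_0$ contributes at most $c\sigma(a)+8\ep$ for large $n$. Adding the three contributions proves (i).

(ii) By scaling, we may take $\sigma=1$. Let the $a_i$ be independent fair signs. Then $S$ is a simple random walk, and every rule has average gain zero. The informed observer may stop at the first $k$ with $S_k\ge S_n+\beta\sqrt{n-k}$.

Under $\P$, the time $\theta:=\inf\{t:Z_t\ge Z_1+\beta\sqrt{1-t}\}$ is a.s.\ less than $1$, and the path enters the region strictly above this boundary immediately after $\theta$. Thus $Z_\theta$ is an a.s.\ continuous functional of the path. By Donsker's theorem and uniform integrability, the informed observer's average gain divided by $\sqrt n$ tends to $\E[Z_\theta]=\int v\varphi\ud x=c$. The maximum regret is at least the average regret, so (ii) follows.
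\end{proof}

\section{A stronger opponent: exact results against a prophet}

We end by comparing with the maximum of the whole path. Here the discrete problem can be solved exactly for every $n$. The proof combines the martingale representation of the maximum, used for optimal prediction in \cite{GPS}, with time reversal, used in that context in \cite{A}. The representation provides a trading strategy that depends on the drawdown, and reversal turns this strategy into a stopping rule with the same expected gain.

Let $\bar Z_t$ and $\underline Z_t$ be the running maximum and minimum of $Z$, and define $\bar S_k$ and $\underline S_k$ similarly, with $S_0=0$ included. Let $\mathsf M_j$ be the maximum of a simple symmetric random walk over the times $0,\dots,j$.

\begin{theorem}[Sharp additive prophet inequalities]\label{T:prophet}\leavevmode
\begin{enumerate}[(i)]
\item Let $G$ be a standard normal variable independent of $Z$, and let
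\[
\tau:=\inf\{t\ge0:\underline Z_t\le-|G|\sqrt{1-t}\}.
\]
Then $\E_x[\bar Z_1-Z_\tau]=\sqrt{2/\pi}$ for every $x$, and no rule has a smaller supremum over $x$.
\item For each $n$ there is a rule $\tau$ such that
\[
\E[\bar S_n-S_\tau]\le\E[\mathsf M_n]
\]
for every exchangeable sequence $\xi_1,\dots,\xi_n$ in $[-1,1]$, with equality if all $\xi_i\in\{-1,1\}$. No rule achieves a smaller bound for all populations in $\{-1,1\}^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two lower bounds follow by averaging, as in Proposition~\ref{T:lower}, with $Z$ a Brownian motion and $S$ a simple random walk.

(i) Put $\kappa(t,y):=2\bar\Phi(y/\sqrt{1-t})$ and $g(t,y):=\int_y^\infty\kappa(t,w)\ud w$. Then $\partial_tg+\frac12\partial_y^2g=0$ and $\partial_yg(t,0)=-1$. It\^o's formula for $\bar Z_t+g(t,\bar Z_t-Z_t)$ gives
\[
\bar Z_1=\sqrt{2/\pi}+\int_0^1\kappa(t,\bar Z_t-Z_t)\ud Z_t.
\]
Given $Z_t$, the process $\{Z_t-Z_{t-s}\}_{s\le t}$ has the same law as $\{Z_s\}_{s\le t}$. Hence $(\bar Z_t-Z_t,Z_t)$ and $(-\underline Z_t,Z_t)$ have the same law under $\P_x$, and
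\[
\E_x[\bar Z_1]-\sqrt{2/\pi}=\int_0^1\E_x\Big[\kappa(t,-\underline Z_t)\frac{x-Z_t}{1-t}\Big]\ud t.
\]
Since $\kappa(t,-\underline Z_t)=\P_x(\tau>t\,|\,Z)$, the right-hand side equals $\E_x[Z_\tau]$.

(ii) Suppose first that all $\xi_i\in\{-1,1\}$. For integers $0\le k<n$ and $y\ge0$, let
\[
\kappa_k(y):=\tfrac12\big(\P(\mathsf M_{n-k-1}\ge y)+\P(\mathsf M_{n-k-1}>y)\big),
\]
which is non-increasing in both $k$ and $y$. Let $N_k$ be the function of $\xi_1,\dots,\xi_k$ that would be the conditional mean of $\bar S_n$ if the signs were independent and fair. Then $N_{k+1}$ is the mean of $\max(\bar S_k,S_k+\xi_{k+1}+\mathsf M_{n-k-1})$ over $\mathsf M_{n-k-1}$, and $N_k$ is the average of its two values for $\xi_{k+1}=\pm1$. Half the difference of these values is $\kappa_k(\bar S_k-S_k)$. Thus, for every sequence of signs,
\[
\bar S_n=\E[\mathsf M_n]+\sum_{k=0}^{n-1}\kappa_k(\bar S_k-S_k)\,\xi_{k+1}.
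\]
Reversing the first $k$ terms shows that $(\bar S_k-S_k,\xi_{k+1})$ and $(-\underline S_k,\xi_{k+1})$ have the same law.

Let $U$ be an independent uniform variable on $(0,1)$. Let $\tau$ be the first $k<n$ with $\kappa_k(-\underline S_k)\le U$, and $\tau=n$ if there is none. Since $\kappa_k(-\underline S_k)$ is non-increasing in $k$, it equals $\P(\tau>k\,|\,\xi)$. Therefore $\E[\bar S_n]-\E[\mathsf M_n]=\E[S_\tau]$.

In the general case, round each $\xi_i$ independently to a sign $\xi_i'$ with conditional mean $\xi_i$, and apply the above rule to the exchangeable sequence $\xi'$. Given $\xi$, the process $S'-S$ is a martingale, so $\E[S_\tau']=\E[S_\tau]$. Jensen's inequality gives $\E[\bar S_n]\le\E[\bar S_n']$, which finishes the proof.
\end{proof}

\end{document}
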